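\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\KB}{\mathbf K}
\newcommand{\ida}{\mathfrak a}
\newcommand{\idp}{\mathfrak p}
\newcommand{\HKR}{H_{\mathrm{KR}}}
\newcommand{\HY}{\operatorname{HY}}
\newcommand{\KhY}{\operatorname{KhY}}
\newcommand{\CFL}{\operatorname{CFL}}
\newcommand{\HFL}{\widehat{\operatorname{HFL}}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}
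\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sm}{\operatorname{sm}}

\title{Detecting torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that triply graded Khovanov--Rozansky homology detects the torus link $T(n,kn)$, for all $n,k\geq 1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we prove that the torus link $T(n,kn)$ is determined, among all links in $S^3$, by the graded dimension of its triply graded homology $\HKR$. These are the positive torus links with unknotted components, that is, the links of the singularities $y^n=x^{kn}$.

The homology in question is known. Elias and Hogancamp \cite{EH} found it for $T(n,n)$, and Hogancamp \cite{Hog} for $T(n,kn)$. Hogancamp and Mellit \cite{HM} then gave one recursion covering all positive torus links, which shows that the homology lies in even homological degrees. Much less is known about whether these answers characterize the links. Beliakova, Putyra, Robert and Wagner \cite{BPRW} showed that $\HKR$ detects the unknot, $T(2,3)$ and $T(2,5)$, and Wu \cite{Wu} showed that it detects unlinks over $\Z/2$. Khovanov homology detects some small torus links, among them $T(2,2)$, $T(2,4)$ and $T(2,6)$ \cite{BSX,XZ,Mar}.

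Such results come from spectral sequences to Floer theories, in cases where the first page is already small. For large torus links there are many differentials, and the graded dimension gives no direct information about them. We overcome this by deforming Dowlin's spectral sequence \cite{Dow} so that the evenness of $\HKR$ forces it to collapse.

\subsection{Main results}
Coefficients are rational throughout, and links are oriented.

\begin{theorem}\label{thm:main}
Let $n,k\geq 1$ and let $L\subset S^3$ be any link. If $\HKR(L)\cong\HKR(T(n,kn))$ as triply graded vector spaces, then $L$ is isotopic to $T(n,kn)$.
\end{theorem}

We make no assumption on the number of components, the braid index, or the module structure.

The proof passes through equivariant Khovanov homology with the link splitting deformation of Batson and Seed \cite{BS}. We denote it by $\KhY(L)$ (\S\ref{ss:khy}). It is a module over $\Q[\x,\y]$, with one pair of variables $x_i,y_i$ for each component.

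\begin{theorem}\label{thm:khy}
If $L$ has $n$ components and $\KhY(L)\cong\KhY(T(n,kn))$ as $\Q[\x,\y]$-modules, then $L$ is isotopic to $T(n,kn)$.
\end{theorem}

Dowlin's spectral sequence forgets the Alexander gradings on link Floer homology $\HFL$. We therefore need a characterization of torus links by total dimension.

\begin{theorem}\label{thm:rank}
Let $L$ have $n\geq 3$ components, and suppose each sublink with $n-1$ components is $T(n-1,k(n-1))$. If $\dim\HFL(L)\leq\dim\HFL(T(n,kn))$, then $L$ is isotopic to $T(n,kn)$.
\end{theorem}

\subsection{Open problems}
We do not settle the detection question for all torus links.

\begin{problem}
Does $\HKR$ detect the torus links with knotted components?
\end{problem}

Our argument for such links breaks down at Proposition \ref{prop:acyclic}, where the relevant complex becomes too long for the acyclicity lemma.

\begin{problem}
Does undeformed Khovanov homology detect $T(n,kn)$ for all $n$ and $k$?
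\end{problem}

\subsection{Organization}
In \S\ref{s:prelim} we recall the homology theories involved. In \S\ref{s:ideal} we study an ideal $I$ in a toric ring and compute its Betti numbers. In \S\ref{s:even} we show that a link as in Theorem \ref{thm:main} has torsion-free $\KhY$, with the Hilbert series of $I$. In \S\ref{s:dowlin} we deform Dowlin's complex, identify its homology with $I$, and deduce a sharp bound on $\dim\HFL$. The three theorems are proved in \S\ref{s:detect}, and \S\ref{s:compare} compares the argument with earlier ones.

\section{Preliminaries}\label{s:prelim}

\subsection{Rings and gradings}
Put $T=T(n,kn)$ and $R_r=\Q[U_1,\dots,U_r,V_1,\dots,V_r]$. We use the rings
\[
A=R_n/(U_iV_i-U_jV_j),\qquad B=B_n=\Q[\x,\y,h]/(x_i^2-h),
\]
and write $z=U_iV_i\in A$. Identify $R_n$ with $\Q[\x,\y]$ by $x_i=U_i$ and $y_i=-2(U_i+V_i)$. Then $-z=x_i^2+x_iy_i/2$, so filtering $A$ by powers of $(\y)$ gives $\gr A=B$.

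The \emph{weight} is the grading in which $x_i,y_i,U_i,V_i$ have degree one, and $\Hilb$ is the Hilbert series for this grading, in a variable $s$. The symbol $\doteq$ means equality up to a signed monomial. Put $\Delta_y=\prod_{i<j}(y_i-y_j)$ and $\Delta_U=\prod_{i<j}(U_i-U_j)$.

A \emph{difference monomial} is a nonzero scalar times a product of integer powers of the $y_i-y_j$. These are all the units of $B[\Delta_y^{-1}]$. Indeed, this ring is reduced and non-negatively graded by $\x$-degree, so its units have $\x$-degree zero.

The ring $R_r$ also has an \emph{Alexander} grading by $\Z^r$ and a \emph{Maslov} grading, with $\deg U_i=(-e_i,-2)$ and $\deg V_i=(e_i,0)$. A \emph{graded complex} is a finitely generated free graded $R_r$-module with a differential of degree $(0,-1)$. It is \emph{minimal} if the differential has no constant terms.

\subsection{Deformed Khovanov homology}\label{ss:khy}
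Take a diagram of $L=L_1\cup\dots\cup L_n$ and a variable $x_e$ for each edge. The \emph{state module} of a complete smoothing is the quotient of $\Q[h][x_e]$ by the relations $x_e^2=h$, and $x_e=\pm x_f$ whenever the smoothing joins $e$ to $f$. The sign is $+$ when the two orientations are compatible. In the variables $X_e=\pm x_e$, with signs from a checkerboard coloring, these are the modules of Khovanov's cube for the algebra $\Q[h,X]/(X^2-h)$.

Our cube differential $d$ points from the unoriented to the oriented smoothing at a positive crossing, and the other way at a negative one. This is the mirror of Khovanov's convention.

At each crossing $c$ choose one strand and let $\partial_c=x_{\mathrm{out}}-x_{\mathrm{in}}$ along it. On the other strand this difference acts as $-\partial_c$. The reversed saddles give anticommuting square-zero operators $\xi_c$ with $d\xi_c+\xi_cd=\partial_c$. If the chosen strand lies on $L_{i(c)}$ and the other on $L_{j(c)}$, then
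\[
d+\sum_c (y_{i(c)}-y_{j(c)})\,\xi_c
\]
squares to zero, since each edge is outgoing once and incoming once. Its homology is $\KhY(L)$; see \cite{BS,Sano}. All edge variables on $L_i$ induce the same operator $x_i$, so $\KhY(L)$ is a $B$-module. It is graded by homological degree, with $\deg y_i=2$, and by weight, with the differential of weight one. Its Euler characteristic determines the Jones polynomial.

\begin{lemma}\label{lem:inv}
Reidemeister moves induce homotopy equivalences over $\Q[\y,h]$, up to shift, which are $B$-linear on homology.
\end{lemma}

\begin{proof}
Work with the complex of the tangle in which the move takes place. Homological perturbation transports the deformation across the usual equivalence at $\y=0$. It remains to compare two deformations of one complex whose differentials have the same square. Their lowest order difference, of $\y$-degree $r\geq1$, is a closed endomorphism of homological degree $1-2r$. The complex of a Reidemeister tangle is invertible, so its endomorphism complex has homology only in degree zero. The difference is therefore a boundary, and a change of basis removes it. Now induct on $r$.
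\end{proof}

\begin{lemma}\label{lem:recog}
Suppose each edge of the cube of state modules carries homogeneous module maps in both directions, that both composites equal $\partial_c$, and that the forward maps commute. Then after rescaling the vertices these are the maps above.
\end{lemma}

\begin{proof}
A map from the side with one circle to the side with two sends $1$ into the annihilator of $X-X'$, which is generated by $X+X'$. The composites are nonzero of degree one, so the two maps are nonzero multiples of the split and the merge. Composites around faces are nonzero. Hence the forward scalars form a cocycle on the cube, and can be scaled away. A backward map is determined by the two composites, because merges are surjective and splits are injective.
\end{proof}

\subsection{Crossing changes}
Let $c$ be a crossing between $L_i$ and $L_j$, with $i\neq j$. Following \cite{BS,GH}, there is a chain map $\kappa_c$ to the complex of the diagram with $c$ changed. Up to signs, it is the identity on the smoothing from which $d$ points, and multiplication by $y_i-y_j$ on the other. Changing $c$ twice gives $\pm(y_i-y_j)$.

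\begin{lemma}\label{lem:cone}
The homology of the cone of $\kappa_c$ is killed by $x_i-x_j$ if $c$ is positive, and by $x_i+x_j$ if $c$ is negative.
\end{lemma}

\begin{proof}
The map $\kappa_c$ is injective. Its cokernel is the cube of the smoothing to which $d$ points, modulo $y_i-y_j$. That smoothing imposes the stated relation, and the other $\xi_{c'}$ still identify the edge variables along each component.
\end{proof}

Change every crossing at which some $L_j$ passes over some $L_i$ with $j>i$. The composite is the \emph{splitting map} $\Psi$ to the split union of the components. It becomes an isomorphism when $\Delta_y$ is inverted. If $p^+_{ij}$ positive and $p^-_{ij}$ negative crossings between $L_i$ and $L_j$ are changed, then
\[
p_{ij}^+-p_{ij}^-=\operatorname{lk}(L_i,L_j).
\]
When the components are unknots, the target of $\Psi$ is $B$. We write $\ida(L)\subset B$ for the image.

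\begin{lemma}\label{lem:orders}
Choose signs $\epsilon_1=1,\epsilon_2,\dots,\epsilon_n$, and localize $B$ at the prime generated by $y_i-y_j$ and all $x_a-\epsilon_ax_1$. In this discrete valuation ring, $\ida(L)$ has order $p^+_{ij}$ if $\epsilon_i=\epsilon_j$, and order $p^-_{ij}$ otherwise.
\end{lemma}

\begin{proof}
Only crossings between $L_i$ and $L_j$ matter. If $\epsilon_i=\epsilon_j$, then $x_i+x_j$ is a unit. By Lemma \ref{lem:cone}, $\kappa_c$ is an isomorphism for negative $c$. Hence it is $y_i-y_j$ times an isomorphism for positive $c$. The other case is symmetric.
\end{proof}

\subsection{Deformed triply graded homology}
We use the gradings $q,t,a$ of \cite{HM}, and write $P_L$ for the Poincar\'e series of $\HKR(L)$. The unknot has series $(1+a)/(1-q)$, and $t$ has homological degree two. Call $L$ \emph{even} if all homological degrees occurring in $\HKR(L)$ have the same parity. Positive torus links are even \cite{HM}.

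Present $L$ as a closed braid. In the construction above, replace the state modules by the Hochschild cohomology of the corresponding Bott--Samelson bimodules. The result is the homology $\HY(L)$ of Gorsky and Hogancamp. The maps $\kappa_c$ and $\Psi$ are defined as before, and Lemma \ref{lem:cone} holds for positive crossings with the same proof. We quote two results of \cite{GH}.
\begin{itemize}
\item[(Y1)] If $L$ is even, the deformed complex is homotopy equivalent over $\Q[\y]$ to $\HKR(L)[\y]$ with zero differential.
\item[(Y2)] The unlink has $\HY=\Q[\x,\y]\otimes\Lambda[\theta_1,\dots,\theta_n]$, where $x_i,y_i,\theta_i$ have degrees $q,t,a$. The splitting map identifies $\HY(T)$ with $\mathcal J^k$, where $\mathcal J$ is the ideal generated by the $S_n$-alternating elements.
\end{itemize}
Let $J\subset\Q[\x,\y]$ be the part of $\mathcal J$ of $\theta$-degree zero.

Hochschild cohomology is computed by the Koszul differential $\sum(x_i-x_i')\theta_i$, summed over the strands of the braid. Rasmussen's differential \cite{Ras} for the potential $x^3/3-hx$ is
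\[
d_-=\sum_i\Big(\tfrac13(x_i^2+x_ix_i'+x_i'^2)-h\Big)\frac{\partial}{\partial\theta_i}.
\]
It is natural for bimodule maps and compatible with conjugation. So we obtain a complex
\[
\KB(L)=(\HY(L)[h],d_-),
\]
graded by Hochschild degree and depending only on the closed braid; compare \cite{CG,Sano}. A split closed braid gives a tensor product over $\Q[h]$. Multiplication by $\theta_1$ is a null-homotopy of $x_1^2-h$.

\begin{lemma}\label{lem:ras}
There is a spectral sequence with first page $\KB(L)$ converging to $\KhY(L)$, natural for the maps $\kappa_c$. It respects weight, where $q,t,a$ have weights $1,1,2$.
\end{lemma}

\begin{proof}
The operator $d_-$ and the deformed cube differential form a double complex. Taking homology for the latter first gives $\KB(L)$.

Now take homology for $d_-$ first. At each vertex the result lies in a single Hochschild degree, and is the homology of the Khovanov--Rozansky matrix factorization \cite[\S5]{Ras}. (The version over $\Q[h]$ follows from the case $h=0$ by graded Nakayama.) This homology is the state module; compare \cite{Hug}. Indeed, on two strands the potential is the quadratic form $e_1e$, where $e=e_1^2/3-e_2-h$ and $e_1,e_2$ are the elementary symmetric polynomials. So a wide edge is equivalent to two arcs imposing $e_1=0$ and $e_1'=0$, and each circle contributes $\Q[h,x]/(x^2-h)$. Lemma \ref{lem:recog} identifies the maps in the cube. They are nonzero, so the Hochschild degree is the same at all vertices.
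\end{proof}

\subsection{Link Floer homology}
Let $\CFL(L)$ be a minimal model of the link Floer complex \cite{OS1,MOST}. After a shift it is a graded complex over $R_n$. We use the following facts.
\begin{itemize}
\item[(F1)] Its generators form a basis of $\HFL(L)$. With the usual centering, the set of their Alexander degrees is symmetric under $v\mapsto -v$ \cite{OS1}.
\item[(F2)] After inverting $U_j$ or $V_j$, its graded homotopy type depends only on $L\setminus L_j$ and the linking numbers. This is the formula for forgetting a component \cite{OS1}.
\item[(F3)] The link $T$ is an L-space link. Its $H$-function is given, up to the usual change of variables, by the Hilbert function of $y^n=x^{kn}$ \cite{GN,GHom}, which is
\begin{equation}\label{eq:eta}
\eta(v)=\max_{Z\subset\{1,\dots,n\}}\Big(\sum_{i\in Z}v_i-k\tbinom{|Z|}{2}\Big).
\end{equation}
Equivalently, the homology of $\CFL(T)$ is, up to shift, the $A$-module
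\[
N=\operatorname{span}\{z^eU^{-v}: v\in\Z^n,\ e\geq\eta(v)\}\subset A[z^{-1}].
\]
\item[(F4)] If $L$ has no split unknotted component and $\phi\in\Z^n=H^1(S^3\setminus L)$, then the Thurston norm of $\phi$ is $2\max|\phi\cdot v|-\sum|\phi_i|$. The maximum is over the centered Alexander degrees $v$ of $\HFL(L)$ \cite{OS2,Ni}.
\end{itemize}
The complex is defined over $\Z$ \cite{MOST}, and (F3) over $\Q$ follows from the statement modulo $2$ by universal coefficients. Fact (F4) holds over any field.

\section{A distinguished family of ideals}\label{s:ideal}

\subsection{The ideals}
Let $n\geq2$ and $m=n-1$. The ring $A$ is spanned by the monomials $z^eU^{-v}$ with $e\geq\sum_{i\in Z}v_i$ for all $Z$. So it is a normal domain of dimension $n+1$, cut out in $\Q[U^{\pm1},z^{\pm1}]$ by the monomial valuations $\nu_Z(z^eU^{-v})=e-\sum_{i\in Z}v_i$.

The height one primes containing $y_i-y_j$ are
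\[
\idp_{ij}^+=(U_i-U_j,\,V_i-V_j),\qquad \idp_{ij}^-=(U_i-V_j,\,V_i-U_j).
\]
The element $y_i-y_j=-2(U_i-U_j)(1-z/U_iU_j)$ has order one at each.

\begin{definition}
Let $I\subset A$ be the ideal of elements of order at least $k$ at every $\idp^+_{ij}$.
\end{definition}

Thus $I=A\cap\Delta_U^kA[z^{-1}]$. Since $\nu_Z(\Delta_U)=\binom{|Z|}2$, we have $I=\Delta_U^kN$.

\subsection{Slices}
Let $\alpha,\beta\geq0$ and $\alpha+\beta\geq m-1$. Let $\Sigma^m_{\alpha,\beta}$ be the simplicial complex whose faces are the sets of variables of $R_m$ containing at most $\alpha$ of the $U_j$, at most $\beta$ of the $V_j$, and no pair $\{U_j,V_j\}$. Let $S^m_{\alpha,\beta}$ be its face ring. We set $S^m_{\alpha,\beta}=0$ if $\alpha$ or $\beta$ is negative.

\begin{lemma}\label{lem:slices}
The Koszul homology of $(U_n,V_n)$ on $N$ vanishes in positive degrees, and
\[
N/(U_n,V_n)N\cong\bigoplus_{\ell=0}^{km}S^m_{\alpha,\beta},\qquad \alpha=m-\lceil \ell/k\rceil,\quad\beta=\lfloor \ell/k\rfloor.
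\]
The $\ell$-th summand is the part with $v_n=\ell$. It is generated by $g_\ell=z^{\eta(\ell,\dots,\ell)}(U_1\cdots U_n)^{-\ell}$.
\end{lemma}

\begin{proof}
Put $\varepsilon_i(v)=\eta(v+e_i)-\eta(v)$. By \eqref{eq:eta}, this is $1$ if $\#\{j:v_j>v_i\}\leq v_i/k$, and $0$ otherwise. Each $N_v$ is free of rank one over $\Q[z]$. In the monomial bases, $U_i:N_{v+e_i}\to N_v$ is $z^{\varepsilon_i(v)}$ and $V_i:N_v\to N_{v+e_i}$ is $z^{1-\varepsilon_i(v)}$.

In degree $v$ the Koszul complex is $N_v\to N_{v-e_n}\oplus N_{v+e_n}\to N_v$. Always $\varepsilon_n(v-e_n)\leq\varepsilon_n(v)$. If these numbers agree, the complex is acyclic. Otherwise its homology is $\Q$, in degree zero. For $v_n=\ell$, this happens exactly when at most $\beta$ coordinates exceed $\ell$ and at most $\alpha$ are below $\ell$.

Take such a $v$. If $v_j>\ell$ then $\varepsilon_j(v-e_j)=1$, so the generator of $N_v$ is $V_j$ times that of $N_{v-e_j}$. If $v_j<\ell$, then at least $n-\alpha>\ell/k$ coordinates exceed $v_j$. So $\varepsilon_j(v)=0$, and the generator is $U_j$ times that of $N_{v+e_j}$. Hence the summand is generated by $g_\ell$, and the gradings identify it with the face ring.
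\end{proof}

\begin{lemma}\label{lem:JA}
We have $I=J^kA$.
\end{lemma}

\begin{proof}
Alternating polynomials lie in every $\idp^+_{ij}$, so $J^kA\subset I$. For $0\leq a\leq m$, the determinant with $i$-th column $(V_i^a,\dots,V_i,1,U_i,\dots,U_i^{m-a})$ is alternating, and equals $\pm z^{a(a+1)/2}(U_1\cdots U_n)^{-a}\Delta_U$. Write $\ell$ as a sum of $k$ such integers $a$ differing by at most one. The product of the corresponding determinants is $\pm\Delta_U^kg_\ell$. These elements generate $I$, by Lemma \ref{lem:slices}.
\end{proof}

\subsection{Betti numbers}
Let $b(w)$ be the dimension of $\Tor^{R_m}(S^m_{\alpha,\beta},\Q)$ in Alexander degree $w$. The Maslov degree of a class in $\Tor_i$ is $i$ plus its internal Maslov degree.

\begin{lemma}\label{lem:betti}
We have $b(w)=0$ unless $w$ or $-w$ lies in $\{0,1\}^m$. If $w\in\{0,1\}^m$ has $p\geq1$ ones, then
\[
b(w)=\binom{m-1}{\beta},\qquad b(-w)=\binom{m-1}{\alpha}.
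\]
Each of these two groups lies in one Maslov degree, of parity $p+\beta$ and $p+\alpha$ respectively. Also
\[
b(0)=2^m-\sum_{\min(\alpha,\beta)<r\leq\max(\alpha,\beta)}\binom mr.
\]
Within each Alexander degree, the Maslov degree is a non-increasing function of $i$.
\end{lemma}

\begin{proof}
By Hochster's formula \cite{MS}, $\Tor_i$ is the sum, over sets $W$ of variables, of $\tilde H_{|W|-i-1}$ of the restriction of $\Sigma^m_{\alpha,\beta}$ to $W$. Suppose $W$ contains only $V_j$ for $p$ indices, only $U_j$ for $p'$ indices, and both for $r$ indices.

Let $p>0$, and fix $V_j\in W$ with $U_j\notin W$. Divide the augmented chain complex by that of the star of $V_j$, which is acyclic. What remains is spanned by the faces whose $V$-part $\tau$ has size $\beta$ and omits $V_j$, and the differential fixes $\tau$. For given $\tau$, at most $m-1-\beta\leq\alpha$ of the $U$'s are available, so any subset of them is allowed. This summand is acyclic unless none is available, that is, unless $p'=0$ and $\tau$ contains all $r$ paired indices.

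So for $p'=0$ we get $\binom{p-1}{\beta-r}$ classes, with $i=p+2r-\beta$ and Maslov degree $p-\beta$. Summing over $W$ gives $\sum_r\binom{m-p}{r}\binom{p-1}{\beta-r}=\binom{m-1}{\beta}$. The case $p'>0$ is symmetric.

If $p=p'=0$, we have a subcomplex of the boundary of the $r$-dimensional cross-polytope. The faces with at most $\beta$ of the $V$'s form the whole sphere if $r\leq\beta$, and a contractible complex otherwise. The same holds for $\alpha$ and the $U$'s. These two subcomplexes cover the sphere, since $r\leq\alpha+\beta+1$, and we want their intersection. By Mayer--Vietoris there is one class if $r\leq\min(\alpha,\beta)$, with $i=r$ and Maslov degree $-r$. There is one class if $r>\max(\alpha,\beta)$, with $i=r+1$ and Maslov degree $1-r$. Otherwise there is none.
\end{proof}

\begin{corollary}\label{cor:minimal}
A minimal graded complex with homology $S^m_{\alpha,\beta}$ has $b(w)$ generators of Alexander degree $w$. Moreover $\dim\HFL(T)=\dim\Tor^{R_n}(I,\Q)$.
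\end{corollary}

\begin{proof}
There is a spectral sequence from $\Tor$ of the homology to the span of the generators. Its differentials lower both $i$ and the Maslov degree, so they vanish by Lemma \ref{lem:betti}. For the second statement, apply this to $\CFL(T)/(U_n,V_n)$, using (F3) and Lemma \ref{lem:slices}.
\end{proof}

\begin{example}
For $n=3$, the slices $\ell=0$ and $\ell=2k$ contribute $4$ each, the slice $\ell=k$ contributes $10$, and the others contribute $8$ each. So $\dim\HFL(T(3,3k))=16k+2$.
\end{example}

\section{Even links with unknotted components}\label{s:even}

\subsection{Acyclicity}

\begin{lemma}\label{lem:sub}
Sublinks of an even link are even, and $P_L(q,1,a)\doteq\prod_iP_{L_i}(q,1,a)$.
\end{lemma}

\begin{proof}
Partition $L$ into sublinks, and specialize $\y$ to scalars which agree exactly within each part. Crossing changes between different parts become isomorphisms. So the specialized homology is the tensor product of $\HKR$ of the parts. By (Y1) it is also $\HKR(L)$. The specialization preserves the parity of the homological degree, and the gradings left after setting $t=1$.
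\end{proof}

\begin{proposition}\label{prop:acyclic}
Let $L$ be even with unknotted components. Then $\KB(L)$ has homology only in its lowest Hochschild degree. This homology is $\KhY(L)$, and it is torsion-free over $\Q[\y,h]$. In particular
\begin{equation}\label{eq:hilb}
\Hilb\KhY(L)\doteq\frac{P_L(s,s,-s^2)}{(1-s)^n(1-s^2)}.
\end{equation}
\end{proposition}

\begin{proof}
By (Y1), $\Psi$ embeds $\HY(L)$ in the homology of the unlink. So, after a shift, $\bar\KB=\KB(L)/h$ has terms only in degrees $0,\dots,n$. We prove by induction on $n$ that $H_j(\bar\KB)=0$ for $j>0$. Consider the sequence
\begin{equation}\label{eq:seq}
x_1,\ y_2-y_1,\ \dots,\ y_n-y_1.
\end{equation}

This sequence is regular on each term of $\bar\KB$. Indeed, all relations and maps in the definition of $\HY$ involve only differences of edge variables. So $\HY(L)=H'\otimes\Q[x_1]$ for a $\Q[\y]$-module $H'$, which is free by (Y1).

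Next, $H_j(\bar\KB)$ is supported on the zero set of \eqref{eq:seq} for $j>0$. It is killed by $x_1^2$. At a prime not containing all the $y_i-y_1$, there is a proper partition $L=L'\cup L''$ such that all differences between the two parts are units. There, crossing changes identify $\bar\KB$ with the tensor product of the complexes of $L'$ and $L''$. This has no higher homology, by Lemma \ref{lem:sub} and induction.

We now use the acyclicity argument of Peskine and Szpiro \cite{PS}. Take local cohomology along \eqref{eq:seq}. Each term has it only in degree $n$, and the complex has length $n$, so the local hypercohomology vanishes in negative degrees. By the support statement it equals $H_j(\bar\KB)$ in degree $-j$, for $j>0$. This completes the induction.

By graded Nakayama, $\KB(L)$ has no higher homology and $h$ is injective on $H_0(\KB(L))$. Lemma \ref{lem:ras} gives $H_0(\KB(L))=\KhY(L)$, and \eqref{eq:hilb} follows.

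Finally, specialize the deformed Khovanov complex at any geometric point $(\y,h)$ with $h\neq0$. Crossing changes turn it into a tensor product of Lee complexes, so its homology has dimension $2^n$ \cite{Lee}. Thus the differential has constant rank on $h\neq0$, and $\KhY(L)[h^{-1}]$ is locally free. Hence $\KhY(L)$ is torsion-free.
\end{proof}

\begin{corollary}\label{cor:T}
We have $\KhY(T)\cong\gr I$.
\end{corollary}

\begin{proof}
By (Y2), $\KB(T)$ is $\mathcal J^k[h]$ with differential $\sum(x_i^2-h)\partial/\partial\theta_i$. Deform this to $\sum(x_i^2+x_iy_i/2-h)\partial/\partial\theta_i$. The new operator is an $S_n$-invariant derivation, so it preserves $\mathcal J^k[h]$. Filter by $\y$-degree. By Proposition \ref{prop:acyclic}, the new $H_0$ has associated graded $\KhY(T)$, which injects into $B=\gr A$. So the new $H_0$ maps isomorphically, as a filtered module, onto its image in $A$. That image is $J^kA=I$.
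\end{proof}

\subsection{Admissible links}

\begin{definition}
An $n$-component link $L$ is \emph{admissible} if its components are unknots, all pairwise linking numbers are $k$, the module $\KhY(L)$ is torsion-free over $\Q[\y]$, and $\Hilb\KhY(L)\doteq\Hilb I$.
\end{definition}

\begin{proposition}\label{prop:adm1}
If $\HKR(L)\cong\HKR(T)$, then $L$ has $n$ components and is admissible.
\end{proposition}

\begin{proof}
The link $L$ is even. Suppose it has $r$ components. By Lemma \ref{lem:sub}, $P_L(q,1,1)$ has a pole of order $r$ at $q=1$. The leading coefficient is $2^r$ times the product of the dimensions of the reduced homologies of the components. Comparing with $T$, we find that $r=n$ and that all these dimensions are one. So the components are unknots \cite{BPRW}. By Proposition \ref{prop:acyclic} and Corollary \ref{cor:T}, it remains to compute the linking numbers $l_{ij}$.

First, $l_{ij}\geq0$. Localize $\HY$ at the prime $(y_i-y_j)$ of $\Q[\x,\y]$. There $x_i-x_j$ is a unit. So for crossings between $L_i$ and $L_j$, the map $\kappa_c$ is an isomorphism if $c$ is positive, and $y_i-y_j$ times an isomorphism if $c$ is negative. Hence the image of $\Psi$ on $\HY$ is divisible by $(y_i-y_j)^{p^-_{ij}}$. By Proposition \ref{prop:acyclic}, so is $\ida(L)$. Lemma \ref{lem:orders} now gives $p^+_{ij}\geq p^-_{ij}$.

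Let $\Lambda$ be the Laplacian of the complete graph with edge weights $l_{ij}$. It is positive semidefinite. Since the components are unknots, the HOMFLY polynomial determines $\sum l_{ij}$ \cite{LM}, and hence the trace of $\Lambda$. The Conway polynomial determines the cofactors of $\Lambda$ \cite{Hos}. So the $n-1$ eigenvalues on $(1,\dots,1)^\perp$ have the same sum and product as for $T$, where they all equal $nk$. By the equality case of the arithmetic-geometric mean inequality, they all equal $nk$ for $L$. Therefore every $l_{ij}=k$.
\end{proof}

\begin{proposition}\label{prop:adm2}
Suppose $L$ has $n$ components and $\KhY(L)\cong\KhY(T)$ as modules. Then $L$ is admissible, and its Jones polynomial agrees with that of $T$ up to a unit. Every sublink $L'$ with $n-1$ components satisfies $\KhY(L')\cong\KhY(T')$, where $T'=T(n-1,k(n-1))$.
\end{proposition}

\begin{proof}
After inverting $\Delta_y$, the module is free of rank $2^n$ over $\Q[\y,h][\Delta_y^{-1}]$. Specializing to $h=0$ and distinct $y_i$ shows that $\bigotimes\operatorname{Kh}(L_i)$ has dimension $2^n$. So the components are unknots \cite{KM}.

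The module is torsion-free, so $\ida(L)\cong\ida(T)$. Both ideals contain a power of $\Delta_y$. The isomorphism is therefore multiplication by a unit of $B[\Delta_y^{-1}]$, that is, by a difference monomial. It is thus homogeneous, which gives the claims about the Hilbert series and the Jones polynomial. It also preserves the difference of the two orders in Lemma \ref{lem:orders}, so all linking numbers are $k$.

Let $L'=L\setminus L_n$, and let $B'$ be $B$ with all $y_i-y_n$ inverted, $i<n$. This ring is faithfully flat over $B_{n-1}$. Splitting off the last component gives
\[
\KhY(L')\otimes_{B_{n-1}}B'\cong\KhY(T')\otimes_{B_{n-1}}B'.
\]
So $\KhY(L')$ is torsion-free, and $\ida(L')B'=u\,\ida(T')B'$ for a difference monomial $u$. We may take $u$ not to involve $y_n$. Faithful flatness gives $\ida(L')=u\,\ida(T')$.
\end{proof}

\section{A deformation of Dowlin's complex}\label{s:dowlin}

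\subsection{The undeformed complex}
We recall the construction of \cite{Dow}. Let $D$ be a closed braid diagram with a marked edge, some crossings, and some singular four-valent vertices. We call the latter \emph{fixed}. Replacing each fixed vertex by a cup and a cap gives a link diagram $\sm(D)$. Let $E=\Q[u_e]$ be the edge ring. At a vertex with outgoing edges $a,b$ and incoming edges $a',b'$, listed from left to right, put $\sigma=u_a+u_b$ and $\sigma'=u_{a'}+u_{b'}$.

A \emph{resolution} $\rho$ makes each crossing singular or smooths it. Its \emph{nonlocal ideal} is generated by the binomials $\prod_{\mathrm{in}}u_e-\prod_{\mathrm{out}}u_e$ of planar disks not containing the marked edge. It contains $u_au_b-u_{a'}u_{b'}$ for each singular vertex. Let $M_\rho$ be the quotient of $E$ by this ideal and by the forms $\sigma-\sigma'$ at the singularized crossings. The diagram is \emph{regular} if the marked edge is leftmost, every resolution is connected, and these forms are a regular sequence modulo the nonlocal ideal.

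At a crossing there is a map $1\mapsto1$ from the singular to the smooth resolution, and a map $1\mapsto u_b-u_{a'}$ in the other direction. The cube differential uses the first at positive crossings and the second at negative ones. Write $\{f,g\}$ for the Koszul matrix factorization of $fg$. The sum of $\sigma^2-\sigma'^2$ over the fixed vertices vanishes on each $M_\rho$, so
\[
C(D)=\Big(\bigoplus_\rho M_\rho\Big)\otimes\bigotimes_{\text{fixed}}\{\sigma-\sigma',\ \sigma+\sigma'\}
\]
is a complex. Orient $\sm(D)$, and put $x_e=\pm u_e$ according to whether this orientation agrees with that of the braid on $e$.

\begin{theorem}[Dowlin {\cite[\S\S4--7]{Dow}}]\label{thm:dowlin}
Every link $L$ is $\sm(D)$ for a regular $D$. For such $D$:
\begin{enumerate}
\item The homology at a vertex $\rho$ of the cube is the state module of the corresponding smoothing of $\sm(D)$.
\item Tensor $C(D)$ with the Koszul complex on one edge variable from each component. The homology is $\HFL(L)$, and the weight corresponds to the relative $\delta$-grading (Maslov degree minus total Alexander degree).
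\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:conn}
If $D$ is regular, the graph obtained by separating the two strands at each crossing is connected.
\end{lemma}

\begin{proof}
Suppose $D$ has $f$ fixed vertices and $r$ crossings, and the graph has $g$ components. Make all crossings singular. On the torus where all $u_e\neq0$, the nonlocal ideal defines the group of multiplicative $1$-cycles, which has dimension $f+r+1$. By regularity, the $r$ linear forms cut out a subset of dimension at most $f+1$. This subset contains the multiplicative $1$-cycles of the separated graph, of dimension $f+g$. So $g=1$.
\end{proof}

\subsection{The deformation}
Label each edge by the variable $y_i$ of its component in $\sm(D)$. At a fixed vertex the outgoing edges share a label $y$, and the incoming edges share a label $y'$. Replace the factorization there by
\[
\{\sigma-\sigma'+(y-y')/2,\ \ \sigma+\sigma'+(y+y')/2\}.
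\]
At each crossing add the backward map, multiplied by the label of $b$ minus the label of $a$.

Consider the square of the new differential. Each crossing or fixed vertex contributes $\sum\pm y_eu_e$ over its four edges, with sign $+$ on the outgoing ones. These terms cancel. Each fixed vertex also contributes $\sigma^2-\sigma'^2+(y^2-y'^2)/4$. These cancel too, since each component has as many cups as caps. So we have a complex $C^y(D)$, with differential of weight one. Let $M(D)$ be its homology.

\begin{lemma}\label{lem:Amod}
$M(D)$ is an $A$-module. There is a spectral sequence from $\KhY(L)$ to $M(D)$ whose differentials have odd homological degree.
\end{lemma}

\begin{proof}
The backward maps are homotopies identifying the edge variables along a strand through a crossing. Both entries of a Koszul factor are null-homotopic, so $\sigma+y/2$ and $\sigma'+y'/2$ act by zero on $M(D)$. Hence $u_e$ acts as a single operator $U_i$ on the edges of $L_i$ where the two orientations agree, and as $V_i=-U_i-y_i/2$ on the other edges of $L_i$. The relations $u_au_b=u_{a'}u_{b'}$ at the fixed vertices, together with Lemma \ref{lem:conn}, show that all the $U_iV_i$ agree.

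Filter $C^y(D)$ by the height in the cube plus twice the $\y$-degree. Each weight space is finite dimensional, so the spectral sequence converges. The undeformed Koszul factors have filtration degree $0$. The forward maps and the added backward terms have degree $1$. The remaining terms have degree $2$. By Theorem \ref{thm:dowlin}(1) and Lemma \ref{lem:recog}, the first page is the deformed Khovanov complex.

A state module is cyclic, so it lies in one parity of the Koszul factors. This parity is the same at all vertices, because the edge maps are nonzero. The total differential is odd, so each later differential changes the filtration degree by an odd number.
\end{proof}

\subsection{The computation}

\begin{theorem}\label{thm:key}
Let $L=\sm(D)$ be admissible, with $n\geq2$ and $D$ regular. Then $M(D)\cong I$. Consequently
\[
\KhY(L)\cong\KhY(T)\qquad\text{and}\qquad\dim\HFL(L)\leq\dim\HFL(T).
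\]
If $n=2$, then $\HFL(L)$ lies in a single $\delta$-grading.
\end{theorem}

\begin{proof}
Crossing changes preserve regularity, and the formula for $\kappa_c$ defines filtered maps of the complexes $C^y$. So there is a splitting map $\Psi:M(D)\to M(D_0)$, where $\sm(D_0)$ is an unlink.

\textbf{Step 1: $M(D)$ is an ideal.} The module $\KhY(L)$ embeds in $B$, so its homological degrees have one parity. The spectral sequences of Lemma \ref{lem:Amod} for $D$ and $D_0$ therefore collapse. Thus $M(D_0)$ is a cyclic $A$-module with the Hilbert series of $B$, so it is $A$. The map $\Psi$ is injective on associated graded modules. Hence it identifies $M(D)$ with an ideal $\mathfrak b\subset A$ containing a power of $\Delta_y$, and $\gr\mathfrak b\cong\KhY(L)$.

\textbf{Step 2: its divisor.} Let $c$ be a crossing between $L_i$ and $L_j$, and let $Q$ be the homology of the cone of $\kappa_c$. Suppose $c$ is negative for the orientation of $L$. By Lemma \ref{lem:cone}, the finitely generated module $\gr Q$ is killed by $x_i+x_j$. So $U_i+U_j$ raises the filtration on $Q$, and is nilpotent on $Q/(\y)Q$. But the zero set of $\idp^+_{ij}$ contains points with $\y=0$ and $U_i=U_j\neq0$. So $\idp^+_{ij}$ is not in the support of $Q$, and $\kappa_c$ is an isomorphism there. In the same way, $\kappa_c$ is an isomorphism at $\idp^-_{ij}$ if $c$ is positive.

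As in Lemma \ref{lem:orders}, it follows that $\mathfrak b$ has order $p^\pm_{ij}$ at $\idp^\pm_{ij}$. It has order zero at all other height one primes. Put $u=\prod(y_i-y_j)^{p^-_{ij}}$. Since $A$ is normal and $p^+_{ij}-p^-_{ij}=k$, we get $u^{-1}\mathfrak b\subset I$, with equality at every height one prime. So the quotient has dimension at most $n-1$.

\textbf{Step 3: equality.} By admissibility, this quotient has Hilbert series $(1-s^e)\Hilb I$ for some integer $e$. Unless $e=0$, that series has a pole of order $n$ at $s=1$. So $e=0$ and $\mathfrak b=uI$. Corollary \ref{cor:T} gives $\KhY(L)\cong\gr I\cong\KhY(T)$.

\textbf{Step 4: the bound.} The complex $C^y(D)$ is free over $\Q[\y]$ and reduces to $C(D)$. By Theorem \ref{thm:dowlin}(2), its tensor product with the Koszul complex on $(\x,\y)$ computes $\HFL(L)$. Filtering by Koszul degree gives a spectral sequence from $\Tor^{R_n}(I,\Q)$ to $\HFL(L)$. Now apply Corollary \ref{cor:minimal}.

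For $n=2$ the $g_\ell$ all have the same weight, and the slices are $\Q[U_1],\Q,\dots,\Q,\Q[V_1]$. These have linear resolutions, so $\Tor$ lies in a single $\delta$-grading.
\end{proof}

\section{Detection}\label{s:detect}

\subsection{Rank inequalities}
Call a graded complex \emph{small} if it becomes acyclic after inverting any one variable. The localizations are then contractible, because $R_r$ is regular. So smallness is preserved by setting a pair of variables to zero.

\begin{lemma}\label{lem:small}
A nonzero small minimal complex over $R_r$, $r\geq1$, has generators in at least three degrees for each Alexander coordinate. Its rank is at least $4\cdot3^{r-1}$.
\end{lemma}

\begin{proof}
Let $r=1$. The specializations $(U,V)=(1,0)$ and $(0,1)$ are acyclic, so more than one degree occurs. Suppose exactly two occur, at distance $e$. Then the coefficients of $U^e$ and $V^e$ in the differential are isomorphisms between them. Their composite is an automorphism of Maslov degree $2e-2$, so $e=1$. The entries within one degree are divisible by $UV$. So the coefficient of $UV$ in $d^2$ is this automorphism, a contradiction. The rank is even, hence at least four.

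For general $r$, set all other variables to zero to see that a given coordinate takes at least three values. The generators with each value form a small complex over $R_{r-1}$. Now induct.
\end{proof}

For the rest of this subsection let $m\geq2$, and let $F$ be a minimal complex over $R_m$ with homology $S=S^m_{\alpha,\beta}\neq0$. Let $C$ be a minimal complex which is homotopy equivalent to $F$, preserving gradings, after inverting any one variable.

Fix an index $i$. For $w\in\Z^{m-1}$, the \emph{line} $C(w)$ is the complex over $\Q[U_i,V_i]$ obtained by setting the other variables to zero and keeping the generators whose other Alexander coordinates are $w$. The lines partition the generators.

\begin{lemma}\label{lem:lines}
We have $\rk C(w)\geq\rk F(w)$, unless $w=0$ and $\alpha=\beta$. In that case $\rk C(0)\geq\rk F(0)-4\binom{m-1}\beta$.
\end{lemma}

\begin{proof}
The line $C(w)$ is generically acyclic. So $\rk C(w)=2(r_0+r_1)$, where $r_0$ and $r_1$ are the ranks of the cycles of even and odd Maslov degree. Over the discrete valuation ring at $(U_i)$ or $(V_i)$, the homology in parity $\epsilon$ is generated by $r_\epsilon$ elements.

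We have $S[V_i^{-1}]=S^{m-1}_{\alpha,\beta-1}[V_i^{\pm1}]$. So there is a spectral sequence from $\Tor(S^{m-1}_{\alpha,\beta-1},\Q)_w\otimes\Q(V_i)$ to the homology of $C(w)$ at $(U_i)$. By the last sentence of Lemma \ref{lem:betti}, it collapses and $U_iV_i$ acts by zero on its limit. So the minimal number of generators at $(U_i)$ is the dimension of this $\Tor$ group. The same holds at $(V_i)$ with $S^{m-1}_{\alpha-1,\beta}$.

Let $0\neq w\in\{0,1\}^{m-1}$. The two $\Tor$ groups have dimensions $\binom{m-2}{\beta-1}$ and $\binom{m-2}{\beta}$, and they have opposite parities. So $\rk C(w)\geq2\binom{m-1}\beta=\rk F(w)$. The case of $-w$ is symmetric, and for any other $w\neq0$ we have $F(w)=0$.

Let $w=0$, so that $\rk F(0)=b(0)+\binom{m-1}\alpha+\binom{m-1}\beta$. By symmetry assume $\alpha\geq\beta$. The rank of $C(0)$ is at least twice the dimension of $\Tor(S^{m-1}_{\alpha-1,\beta},\Q)_0$. If $\alpha>\beta$, this bound is
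\[
2^m-2\sum_{\beta<r<\alpha}\binom{m-1}r,
\]
which equals $\rk F(0)$ by Pascal's rule. If $\alpha=\beta$, the bound is $2^m-2\binom{m-1}\beta$, while $\rk F(0)=2^m+2\binom{m-1}\beta$.
\end{proof}

\begin{proposition}\label{prop:slice}
If $m\geq3$, then $\rk C\geq\rk F$. The inequality is strict if $C$ has a generator of Alexander degree $w$ with $|w_j|\geq2$ for some $j$.
\end{proposition}

\begin{proof}
Suppose there is such a generator. The generators with that value of $w_j$ form a complex over $R_{m-1}$, which is small because $F$ has no such generators. By Lemma \ref{lem:small} they number at least $4\cdot3^{m-2}>4\binom{m-1}\beta$. Take lines in a direction $i\neq j$. These generators lie on lines where $F$ vanishes, so Lemma \ref{lem:lines} gives $\rk C>\rk F$.

Now suppose all generators have degree in $\{-1,0,1\}^m$. By Lemma \ref{lem:lines} we may assume $\alpha=\beta$, so that $\beta\geq1$. Call $\epsilon\in\{\pm1\}^m$ \emph{mixed} if both signs occur.

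\textbf{Case 1: $C$ has a generator in every mixed degree.} Take lines in direction $m$. There are $2^{m-1}-2$ lines indexed by mixed vectors in $\{\pm1\}^{m-1}$. On each of them $F$ vanishes, and $C$ has rank at least four by Lemma \ref{lem:small}. Since $2^{m-1}-2\geq\binom{m-1}\beta$, Lemma \ref{lem:lines} gives $\rk C\geq\rk F$.

\textbf{Case 2: $C$ has no generator in some mixed degree $\epsilon$.} We show that $H(C)\cong S$. Corollary \ref{cor:minimal} then gives $\rk C=\rk F$.

Write $C_w$ for the part of the module $C$ in Alexander degree $w$. If $w_j\geq1$, the bound on the generators gives $C_w=C[V_j^{-1}]_w$. Likewise $C_w=C[U_j^{-1}]_w$ if $w_j\leq-1$. Hence $H(C)_w\cong S_w$ for all $w\neq0$. The maps between these groups which move $w$ away from zero agree with those of $S$, up to nonzero scalars.

Let $\zeta_j$ be $V_j$ if $\epsilon_j=1$, and $U_j$ otherwise. The Koszul complex of $\zeta_1,\dots,\zeta_m$ on $C$ is acyclic in degree $\epsilon$, because $(C/\zeta C)_\epsilon=0$. It is the total complex of a cube with vertices $C_w$, where $w_j\in\{0,\epsilon_j\}$. The homologies at the vertices $w\neq0$ form the cochain complex of the restriction of $\Sigma^m_{\alpha,\beta}$ to $\{\zeta_1,\dots,\zeta_m\}$, with coefficients in a rank one local system.

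Since $m\leq\alpha+\beta+1$, this vertex set has at most $\beta$ of the $V$'s or at most $\alpha$ of the $U$'s. It has at least one of each, so the restriction is a cone. It follows that $H(C)_0$ is spanned by a single class $g$, and that $\zeta_jg\neq0$ for all $j$.

If $\{\zeta,\zeta'\}$ is an edge of $\Sigma^m_{\alpha,\beta}$ and $\zeta g\neq0$, then $\zeta\zeta'g\neq0$, so $\zeta'g\neq0$. For $m\geq3$ the edges $\{U_i,V_j\}$ form a connected graph. So no variable kills $g$, and hence $g$ generates $H(C)$. The gradings identify its annihilator with the ideal of $S$.
\end{proof}

\subsection{The proofs}

\begin{lemma}\label{lem:annulus}
Suppose all linking numbers of $L$ are $k$, and $|v_1-v_n|\leq1$ for every centered Alexander degree $v$ of $\HFL(L)$. Then $L_n$ is a $k$-framed parallel of $L_1$ in the complement of the other components.
\end{lemma}

\begin{proof}
By (F4), the class $e_1-e_n$ has Thurston norm zero. Represent it by a norm-minimizing surface whose boundary curves on each torus are coherently oriented. The boundary class is a $k$-framed longitude on the tori of $L_1$ and $L_n$, with opposite signs, and is zero on the other tori. So the surface has exactly two boundary circles. Neither bounds a disk, since $k\neq0$. Hence they cobound an annulus.
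\end{proof}

Let $C^\ell$ and $F^\ell$ be the parts of $\CFL(L)/(U_n,V_n)$ and $\CFL(T)/(U_n,V_n)$ with $v_n=\ell$, where $v$ is normalized as in $N$. We grade them by $w_j=v_j-\ell$. By (F3) and Lemma \ref{lem:slices}, $F^\ell$ has homology $S^m_{\alpha,\beta}$ for $0\leq\ell\leq km$, and is zero otherwise.

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By (F2), $C^\ell$ and $F^\ell$ are equivalent after inverting any one variable. We are given $\sum\rk C^\ell\leq\sum\rk F^\ell$. We claim that every generator of every $C^\ell$ has $|w_1|\leq1$. For $n\geq4$ this follows from Proposition \ref{prop:slice}.

For $n=3$, take lines in direction $2$. Only the slice $\ell=k$ has $\alpha=\beta$, so Lemma \ref{lem:lines} allows a total deficit of at most $4$. A generator with $|w_1|\geq2$ gives a second one with the opposite $w_1$, by (F1). These lie on two distinct small lines on which $F^\ell$ vanishes. They contribute at least $8$, a contradiction.

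By Lemma \ref{lem:annulus}, $L$ is obtained from $T(n-1,k(n-1))$ by adding a $k$-framed parallel of a component. So $L=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:khy}]
We use induction on $n$. For $n=1$ the claim follows from \cite{KM}. For $n\geq2$, the link $L$ is admissible by Proposition \ref{prop:adm2}, so Theorem \ref{thm:key} applies. If $n\geq3$, its sublinks are torus links by Proposition \ref{prop:adm2} and induction, and Theorem \ref{thm:rank} finishes the proof.

Let $n=2$. Then $\CFL(L)$ has rank at most $4k$. It lies in one $\delta$-grading, so its differential is linear. By (F2), $C^0$ has homology after inverting $U_1$, and $C^k$ has homology after inverting $V_1$. Both are generically acyclic, so they have rank at least two. The other $C^\ell$ are small.

Suppose $C^\ell=0$ for some $0<\ell<k$. By linearity, $\CFL(L)$ splits into the parts below and above $\ell$. After inverting $U_1$ its homology is $A[U_1^{-1}]$, which is indecomposable, so it comes entirely from the lower part. After inverting $V_1$ it comes entirely from the upper part. Inverting both gives a contradiction.

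By Lemma \ref{lem:small}, the $C^\ell$ therefore have ranks $2,4,\dots,4,2$ for $\ell=0,\dots,k$, and vanish otherwise. Call them rows. The same statements hold for the columns, defined by $v_1$.

The two generators of an end row have adjacent degrees. In a middle row the differential is $U_1\Phi+V_1\Phi'$, where $\Phi$ and $\Phi'$ are exact and anticommute. So the degrees are $j-1,j,j',j'+1$ with $j'\geq j-1$. Lemma \ref{lem:small} excludes $j'=j-1$. If $j'>j$, then $\Phi$ and $\Phi'$ both pair the two lowest generators, contradicting anticommutativity. So row $\ell$ has degrees $j_\ell-1,j_\ell,j_\ell,j_\ell+1$.

The doubled position in a row is also the doubled position in its column. Hence $\ell\mapsto j_\ell$ is a permutation of $\{1,\dots,k-1\}$ with $j_{\ell+1}=j_\ell\pm1$. It is therefore the identity or the reversal, and the two remaining generators lie at the corresponding corners. In centered coordinates, either $|v_1-v_2|\leq1$ throughout or $|v_1+v_2|\leq1$ throughout.

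As in Lemma \ref{lem:annulus}, the two unknotted components cobound an annulus. So $L$ is $T(2,2k)$, or its mirror with one component reversed. For $k=1$ these links coincide. For $k\geq2$ the Jones polynomial of $T(2,2k)$ is $\doteq1+t^2-t^3+\dots+t^{2k}$, which is not palindromic. So Proposition \ref{prop:adm2} excludes the mirror.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first paragraph of the proof of Proposition \ref{prop:adm1} covers $n=1$. For $n\geq2$ that proposition shows that $L$ is admissible. Theorem \ref{thm:key} gives $\KhY(L)\cong\KhY(T)$, and Theorem \ref{thm:khy} gives $L=T$.
\end{proof}

\section{Comparison with earlier detection results}\label{s:compare}

Martin's proof that Khovanov homology detects $T(2,6)$ \cite{Mar} also combines link splitting with Dowlin's spectral sequence, applying them one after the other. Here the two are combined in the single complex $C^y(D)$. The gain is visible in Theorem \ref{thm:key}: we bound $\dim\HFL(L)$ by the Betti numbers of $I$ rather than those of its degeneration $\gr I$, and this bound is sharp.

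Binns and Martin \cite{BM} proved that multigraded link Floer homology detects $T(2,2k)$ and $T(n,n)$. Liu \cite{Liu} recognized $T(2,2k)$ by finding an annulus from the Thurston norm, as we do in Lemma \ref{lem:annulus}. Those arguments start from the Alexander gradings, while Theorem \ref{thm:rank} recovers what is needed from the total dimension and the sublinks. The numbers in Lemma \ref{lem:betti} are not new as ranks of $\HFL(T)$: they agree with the computation of Gorsky and Hom \cite{GHom}. We use their description by face rings to prove the rank inequalities.

\begin{thebibliography}{BPRW}
\small
\bibitem[BSX]{BSX} J. Baldwin, S. Sivek, Y. Xie, \emph{Khovanov homology detects the Hopf links}, Math. Res. Lett. 26 (2019).
\bibitem[BS]{BS} J. Batson, C. Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. 164 (2015).
\bibitem[BPRW]{BPRW} A. Beliakova, K. Putyra, L.-H. Robert, E. Wagner, \emph{On the Dunfield--Gukov--Rasmussen conjecture}, arXiv:2210.00878.
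\bibitem[BM]{BM} F. Binns, G. Martin, \emph{Knot Floer homology, link Floer homology and link detection}, arXiv:2011.02005.
\bibitem[CG]{CG} A. Chandler, E. Gorsky, \emph{Structures in HOMFLY-PT homology}, Exp. Math. (2024).
\bibitem[Dow]{Dow} N. Dowlin, \emph{A spectral sequence from Khovanov homology to knot Floer homology}, J. Amer. Math. Soc. 37 (2024); arXiv:1811.07848.
\bibitem[EH]{EH} B. Elias, M. Hogancamp, \emph{On the computation of torus link homology}, arXiv:1603.00407.
\bibitem[GH]{GH} E. Gorsky, M. Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov--Rozansky homology}, Geom. Topol. 26 (2022).
\bibitem[GHom]{GHom} E. Gorsky, J. Hom, \emph{Cable links and L-space surgeries}, Quantum Topol. 8 (2017).
\bibitem[GN]{GN} E. Gorsky, A. N\'emethi, \emph{Lattice and Heegaard Floer homologies of algebraic links}, Int. Math. Res. Not. (2015).
\bibitem[Hog]{Hog} M. Hogancamp, \emph{Khovanov--Rozansky homology and higher Catalan sequences}, preprint (2017).
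\bibitem[HM]{HM} M. Hogancamp, A. Mellit, \emph{Torus link homology}, arXiv:1909.00418.
\bibitem[Hos]{Hos} J. Hoste, \emph{The first coefficient of the Conway polynomial}, Proc. Amer. Math. Soc. 95 (1985).
\bibitem[Hug]{Hug} M. Hughes, \emph{A note on Khovanov--Rozansky $\mathfrak{sl}_2$-homology and ordinary Khovanov homology}, J. Knot Theory Ramifications 23 (2014).
\bibitem[KM]{KM} P. Kronheimer, T. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES 113 (2011).
\bibitem[Lee]{Lee} E. S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. 197 (2005).
\bibitem[LM]{LM} W. B. R. Lickorish, K. Millett, \emph{A polynomial invariant of oriented links}, Topology 26 (1987).
\bibitem[Liu]{Liu} B. Liu, \emph{L-space surgeries on 2-component L-space links}, arXiv:1905.04618.
\bibitem[MOST]{MOST} C. Manolescu, P. Ozsv\'ath, Z. Szab\'o, D. Thurston, \emph{On combinatorial link Floer homology}, Geom. Topol. 11 (2007).
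\bibitem[Mar]{Mar} G. Martin, \emph{Khovanov homology detects $T(2,6)$}, arXiv:2005.02893.
\bibitem[MS]{MS} E. Miller, B. Sturmfels, \emph{Combinatorial commutative algebra}, Springer, 2005.
\bibitem[Ni]{Ni} Y. Ni, \emph{Link Floer homology detects the Thurston norm}, Geom. Topol. 13 (2009).
\bibitem[OS1]{OS1} P. Ozsv\'ath, Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. 8 (2008).
\bibitem[OS2]{OS2} P. Ozsv\'ath, Z. Szab\'o, \emph{Link Floer homology and the Thurston norm}, J. Amer. Math. Soc. 21 (2008).
\bibitem[PS]{PS} C. Peskine, L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973).
\bibitem[Ras]{Ras} J. Rasmussen, \emph{Some differentials on Khovanov--Rozansky homology}, Geom. Topol. 19 (2015).
\bibitem[Sano]{Sano} T. Sano, \emph{$y$-ified Khovanov homology, Koszul duality, and knot concordance}, arXiv:2612.02249.
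\bibitem[Wu]{Wu} H. Wu, \emph{HOMFLYPT homology over $\Z_2$ detects unlinks}, arXiv:1708.07139.
\bibitem[XZ]{XZ} Y. Xie, B. Zhang, \emph{On links with Khovanov homology of small ranks}, Math. Res. Lett. 29 (2022).
\end{thebibliography}

\end{document}
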